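\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Id}{\mathrm{Id}}
\def\N{\mathbb{N}}
\def\X{\mathbb{X}}
\def\Y{\mathbb{Y}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\W{\mathcal{W}}
\def\K{\mathbf{K}}
\def\C{\mathbf{C}}
\def\xx{\mathbf{x}}
\def\w{\mathbf{w}}
\def\1{\mathbf{1}}

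\begin{document}

\title[Quasi-greedy bases are Schauder up to a logarithm]{Quasi-greedy Markushevich bases are Schauder bases up to a logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that convergence of the thresholding greedy algorithm forces linear approximation, with no Schauder hypothesis. Given a quasi-greedy Markushevich basis of a Banach space and subspaces $\E_n$ with $\dim\E_n\le n$, a single rearrangement of the basis has partial sums of norm $O(\log n)$ on every $\E_n$. Hence the basis can be rearranged to converge uniformly on any given compact set whose Kolmogorov widths satisfy $\sum_n d_n/n<\infty$. The logarithm and this Dini condition are both optimal.

As an application we find, for each $p\ne2$, a subspace of $\ell_p$ that is not complemented in any Banach space with a quasi-greedy basis. We also find a separable space of this kind with the approximation property. In particular, the existence theorem of Dilworth, Kalton and Kutzarova for almost greedy bases does not extend to Markushevich bases. It does extend if almost greedy is weakened to almost semi-greedy.
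\end{abstract}

\maketitle

\section{Introduction and background}\label{sectionintro}

Throughout, $\X$ denotes a separable Banach space of infinite dimension, and the scalars may be real or complex. A \emph{basis} of $\X$ is a Markushevich basis $\B=(\xx_i)_{i\in\N}$ such that $\B$ and its dual basis $\B^*=(\xx_i^*)_{i\in\N}$ are bounded. Thus $\xx_i^*(\xx_j)=\delta_{i,j}$, the span of $\B$ is dense, and each $x\in\X$ is determined by its coefficients $\xx_i^*(x)$, which tend to zero. For a finite set $A\subset\N$ and a permutation $\pi$ of $\N$, put
$$
P_A(x):=\sum_{i\in A}\xx_i^*(x)\xx_i,\qquad S_m^\pi:=P_{\{\pi(1),\dots,\pi(m)\}}.
$$
Then $\B$ is a Schauder basis in the order $\pi$ exactly when $\sup_m\|S_m^\pi\|<\infty$. Every $\X$ has a basis \cite{OP}. On the other hand, Enflo \cite{E} showed that $\X$ may fail the \emph{approximation property} (AP), which requires that finite rank operators approximate the identity uniformly on compact sets. Such a space has no Schauder basis.

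The \emph{Thresholding Greedy Algorithm} (TGA) of Konyagin and Temlyakov \cite{KT} lets the order of summation depend on the vector. A finite set $A$ is a \emph{greedy set} for $x$ if $|\xx_i^*(x)|\ge|\xx_j^*(x)|$ whenever $i\in A$ and $j\notin A$. We write $\G(x,m)$ for the family of greedy sets of cardinality $m$. The basis is \emph{$\K$-quasi-greedy} if
$$
\|P_A(x)\|\le\K\|x\|,\qquad\forall x\in\X,\ \forall m\in\N,\ \forall A\in\G(x,m).
$$
By a theorem of Wojtaszczyk \cite[Theorem 1]{W}, this holds for some $\K$ if and only if the greedy sums of every $x$ converge to $x$.

Let $\sigma_m(x):=\inf\{\|x-y\|:|\supp(y)|\le m\}$. The basis is \emph{almost greedy}, \emph{semi-greedy} or \emph{almost semi-greedy} if there is $\C$ such that, respectively,
\begin{align*}
\|x-P_A(x)\|&\le\C\inf_{|B|\le m}\|x-P_B(x)\|,\\
\dist(x,[\xx_i:i\in A])&\le\C\,\sigma_m(x),\\
\dist(x,[\xx_i:i\in A])&\le\C\inf_{|B|\le m}\|x-P_B(x)\|
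\end{align*}
for all $x$, $m$ and $A\in\G(x,m)$. Almost greedy bases are the quasi-greedy ones that are democratic, that is, for which $\|\sum_{i\in A}\xx_i\|$ depends only on $|A|$ up to a constant factor (\cite{DKKT}, \cite[Theorem 6.3]{AABW}).

Much work has gone into removing the Schauder hypothesis from this theory. Berasategui and Lassalle proved that semi-greedy and almost greedy Markushevich bases coincide \cite{BL1}. In \cite{BL}, which is our starting point, they extended this to weak algorithms and a large class of weights, and introduced almost semi-greedy bases. These results show that the theory works without an order. They leave open how much \emph{linear} approximation is implied by the convergence of the TGA.

Whether a quasi-greedy basis must be Schauder in some order was asked in \cite[Problem 13.6]{AABW} and \cite[Problem 14]{AAT}, and a nonlocally convex counterexample is given in \cite{AABB}. In the positive direction, Berasategui \cite{B} proved that the dual basis spans a norming subspace. It is also classical that $\|P_A\|=O(\log|A|)$ \cite{DKK}. This last estimate says little about the space, because the number of coordinates needed to approximate a subspace is not controlled by its dimension.

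The same question underlies the existence theory. Dilworth, Kalton and Kutzarova \cite{DKK} proved that a space has an almost greedy basis if it has a Schauder basis and contains a complemented subspace with a symmetric basis and finite cotype. A separable space with the bounded approximation property (BAP) is complemented in a space with a Schauder basis \cite{JRZ,P}, hence in a space with an almost greedy basis. So $C[0,1]$, which has no quasi-greedy basis \cite{DKK}, acquires one when $\ell_2$ is added to it. We know of no earlier example of a separable space for which no added summand has this effect.

Our main result, Theorem~\ref{theoremmain}, is the following. If $\B$ is $\K$-quasi-greedy and $\E_1,\E_2,\dots$ are arbitrary subspaces with $\dim\E_n\le n$, then there is one permutation $\pi$ such that
\begin{equation}\label{main}
\sup_m\|S_m^\pi(y)\|\le64\K^2\log_2(2n)\|y\|\quad\text{and}\quad S_m^\pi(y)\xrightarrow[m\to\infty]{}y,\qquad\forall n,\ \forall y\in\E_n.
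\end{equation}
It leads to a Dini test in terms of the Kolmogorov widths
$$
d_n(M):=\inf_{\dim\E\le n}\ \sup_{x\in M}\dist(x,\E).
$$
Namely, $\B$ can be rearranged to converge uniformly on any given compact set $M$ with $\sum_nd_n(M)/n<\infty$ (Theorem~\ref{theoremdini}). The logarithm in \eqref{main} is optimal, and no weaker condition on the size of the widths suffices (Example~\ref{examplesharp} and Corollary~\ref{corollarydini}).

The resulting approximation property passes to complemented subspaces, and this has the following consequences.
\begin{itemize}
\item Unless $\Y$ has type $2-\epsilon$ and cotype $2+\epsilon$ for every $\epsilon>0$, it has a subspace that is not complemented in any Banach space with a quasi-greedy basis (Theorem~\ref{theoremsubspace}). This applies to $\mathtt{c}_0$ and to $\ell_p$ for $p\ne2$.
\item There is a separable space with the AP that is not complemented in any Banach space with a quasi-greedy basis (Theorem~\ref{theoremAP}). So the BAP cannot be replaced by the AP in the embedding result above.
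\item The Schauder hypothesis cannot be dropped from the existence theorem of \cite{DKK}. It can be dropped if one asks only for an almost semi-greedy basis (Theorem~\ref{theoremexistence} and Corollary~\ref{corollarycontrast}).
\end{itemize}
We do not obtain a characterization of the complemented subspaces of spaces with a quasi-greedy basis.

Section~\ref{sectioncontrol} contains the basic device, which is to threshold a common majorant of the coefficients of many vectors. The main theorems are proved in Section~\ref{sectionmain} and applied to complemented subspaces in Section~\ref{sectioncomplemented}. Section~\ref{sectionasg} deals with almost semi-greedy bases, and Section~\ref{sectionexamples} with sharpness. We close with some questions.

We write $\|T\|_{\E}$ for the norm of the restriction of an operator $T$ to $\E$, and we regard $\X$ as a subspace of $\X^{**}$. For any $A\subset\N$, let
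$$
\nu(A):=\sup\Big\{\Big\|\sum_{i\in B}a_i\xx_i\Big\|:B\subset A\text{ finite},\ |a_i|\le1\Big\}.
$$
This set function is monotone and countably subadditive. If $\nu(A)<\infty$, then the series defining $P_A(x)$ converges for every $x$, because the coefficients tend to zero, and $P_A$ is a bounded operator. Standard facts on Banach spaces can be found in \cite{AK,LT}.

\section{Control sequences}\label{sectioncontrol}

In this section, $\B$ is a $\K$-quasi-greedy basis of $\X$ and $\Gamma:=8\K^2$. The first lemma is essentially known: it is Property (C) of \cite{BL}, which goes back to \cite{DKKT}.

\begin{lemma}\label{lemmaweak}
For all $t>0$, $x\in\X$ and $u\in\X^{**}$,
$$
t\,\nu(\{i:|\xx_i^*(x)|\ge t\})\le\Gamma\|x\|\qquad\text{and}\qquad t\,\nu(\{i:|u(\xx_i^*)|>t\})\le\Gamma\|u\|.
$$
\end{lemma}

\begin{proof}
For $s>0$, the set $A_s:=\{i:|\xx_i^*(x)|\ge s\}$ is greedy for $x$. Let $v:=\sum_{i\in A_t}\varepsilon_i\xx_i$, where $\varepsilon_i:=\xx_i^*(x)/|\xx_i^*(x)|$. Comparing coefficients, we get
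$$
tv=\int_t^\infty\big(P_{A_t}(x)-P_{A_s}(x)\big)\,ts^{-2}\,ds,
$$
so $t\|v\|\le2\K\|x\|$. Every subset of $A_t$ is greedy for $v$. By convexity, $\|\sum_{i\in A_t}b_i\varepsilon_i\xx_i\|\le\K\|v\|$ whenever $0\le b_i\le1$. Splitting scalars into four parts gives $\nu(A_t)\le4\K\|v\|$, and the first inequality follows.

If $B$ is a finite subset of $\{i:|u(\xx_i^*)|>t\}$, Goldstine's theorem gives $x\in\X$ with $\|x\|\le\|u\|$ and $|\xx_i^*(x)|>t$ for all $i\in B$. Hence $t\nu(B)\le\Gamma\|u\|$.
\end{proof}

The next lemma uses the dyadic splitting behind the estimate $\|P_A\|=O(\log|A|)$ of \cite{DKK}.

\begin{lemma}\label{lemmasplit}
Let $\nu(A)<\infty$, $0<a\le b$ and $x\in\X$. If $|\xx_i^*(x)|\le b$ for all $i\notin A$, then
$$
\|P_A(x)\|\le\big(\K+2\Gamma\lceil\log_2(b/a)\rceil\big)\|x\|+a\,\nu(A).
$$
\end{lemma}

\begin{proof}
The set $\{i:|\xx_i^*(x)|>b\}$ is contained in $A$ and is greedy for $x$, so it contributes at most $\K\|x\|$. The indices $i\in A$ with $|\xx_i^*(x)|\le a$ contribute at most $a\nu(A)$. The rest of $A$ is the disjoint union of the sets
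$$
A_j:=\{i\in A:2^{j-1}a<|\xx_i^*(x)|\le\min\{2^ja,b\}\},\qquad1\le j\le\lceil\log_2(b/a)\rceil.
$$
By Lemma~\ref{lemmaweak}, $\|P_{A_j}(x)\|\le2^ja\,\nu(A_j)\le2\Gamma\|x\|$.
\end{proof}

\begin{definition}
A sequence $\rho=(\rho_i)_{i\in\N}$ of positive numbers is a \emph{control sequence} if
$$
t\,\nu(\{i:\rho_i\ge t\})\le2\Gamma,\qquad\forall t>0.
$$
A set $A$ is a \emph{level set} of $\rho$, at height $t>0$, if $\{i:\rho_i>t\}\subset A\subset\{i:\rho_i\ge t\}$.
\end{definition}

A control sequence need not be the coefficient sequence of a vector. This gives enough room to majorize countably many subspaces at once, at a polynomial cost.

\begin{lemma}\label{lemmacontrol}
Let $(\E_n)_{n\in\N}$ be subspaces of $\X^{**}$ with $\dim\E_n\le n$. There is a control sequence $\rho$ such that
\begin{equation}\label{domination}
|u(\xx_i^*)|\le n^4\|u\|\rho_i,\qquad\forall n,i\in\N,\ \forall u\in\E_n.
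\end{equation}
If $\E_n\subset\X$ for all $n$, then moreover $\rho_i\to0$.
\end{lemma}

\begin{proof}
Choose an Auerbach basis $(u_{n,j})_j$ of each $\E_n$. It consists of at most $n$ unit vectors, and the coordinates of each $u\in\E_n$ have modulus at most $\|u\|$. Define
$$
\rho_i:=\max\Big\{2^{-i}\|\xx_i\|^{-1},\ \sup_{n,j}n^{-3}|u_{n,j}(\xx_i^*)|\Big\}.
$$
Then \eqref{domination} holds. If $\rho_i>t$, then either $\|\xx_i\|<2^{-i}/t$, or $|u_{n,j}(\xx_i^*)|>n^3t$ for some $n$ and $j$. By subadditivity and Lemma~\ref{lemmaweak},
$$
\nu(\{i:\rho_i>t\})\le\frac1t+\sum_{n=1}^\infty n\,\frac{\Gamma}{n^3t}\le\frac{2\Gamma}{t}.
$$
Applying this at heights increasing to $t$, we see that $\rho$ is a control sequence. If all the $u_{n,j}$ lie in $\X$, their coefficient sequences are null and uniformly bounded. Since also $\inf_i\|\xx_i\|>0$, we get $\rho_i\to0$.
\end{proof}

\begin{proposition}\label{propositionlevel}
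Let $\rho$ be a control sequence, and let $y\in\X$ and $L$ satisfy $0<\|y\|\le L$ and $|\xx_i^*(y)|\le L\rho_i$ for all $i$.
\begin{enumerate}[\upshape (i)]
\item\label{levelbound} For every level set $A$ of $\rho$,
$$
\|P_A(y)\|\le\Gamma\big(5+2\log_2(L/\|y\|)\big)\|y\|.
$$
\item\label{levelconv} If $(A_m)_{m\in\N}$ is an increasing sequence of level sets with union $\N$, then $P_{A_m}(y)\to y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be a level set at height $t$. Then $\nu(A)\le2\Gamma/t$, and $|\xx_i^*(y)|\le Lt$ for $i\notin A$. Lemma~\ref{lemmasplit} with $a=\|y\|t$ and $b=Lt$ gives \ref{levelbound}.

To prove \ref{levelconv}, take $B_r\in\G(y,r)$ and $y_r:=y-P_{B_r}(y)$. Then $y_r\to0$ and $|\xx_i^*(y_r)|\le L\rho_i$ for all $i$. Once $A_m\supset B_r$, we have $y-P_{A_m}(y)=y_r-P_{A_m}(y_r)$. This settles the case in which some $y_r$ is zero. Otherwise, for large $r$, \ref{levelbound} yields
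$$
\limsup_m\|y-P_{A_m}(y)\|\le\|y_r\|+\Gamma\big(5+2\log_2(L/\|y_r\|)\big)\|y_r\|,
$$
and the right-hand side tends to zero as $r\to\infty$.
\end{proof}

\section{Simultaneous rearrangements}\label{sectionmain}

We are ready for the main results.

\begin{theorem}\label{theoremmain}
Let $\B$ be a $\K$-quasi-greedy basis of $\X$, and let $(\E_n)_{n\in\N}$ be subspaces of $\X$ with $\dim\E_n\le n$. There is a permutation $\pi$ of $\N$ such that, for every $n\in\N$,
$$
\sup_{m\in\N}\|S_m^\pi\|_{\E_n}\le64\K^2\log_2(2n)\qquad\text{and}\qquad\lim_{m\to\infty}\|\Id-S_m^\pi\|_{\E_n}=0.
$$
\end{theorem}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{lemmacontrol}. Since $\rho$ is positive and null, there is a permutation $\pi$ with $\rho_{\pi(1)}\ge\rho_{\pi(2)}\ge\cdots$. Each set $\{\pi(1),\dots,\pi(m)\}$ is a level set of $\rho$. For $0\ne y\in\E_n$, Proposition~\ref{propositionlevel} with $L=n^4\|y\|$ gives
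$$
\|S_m^\pi(y)\|\le\Gamma(5+8\log_2n)\|y\|\le8\Gamma\log_2(2n)\|y\|
$$
and $S_m^\pi(y)\to y$. On $\E_n$, pointwise convergence implies convergence in norm.
\end{proof}

\begin{theorem}\label{theoremdini}
Let $\B$ be a quasi-greedy basis of $\X$, and let $M\subset\X$ be a compact set with $\sum_nd_n(M)/n<\infty$. There is a permutation $\pi$ of $\N$ such that
$$
\lim_{m\to\infty}\ \sup_{x\in M}\|x-S_m^\pi(x)\|=0.
$$
\end{theorem}

\begin{proof}
For $k\ge0$, let $N_k:=2^{2^k}$ and $\eta_k:=d_{N_k}(M)+4^{-k}$. The widths are nonincreasing, and $\sum_{N_{k-1}<n\le N_k}1/n$ is at least a constant multiple of $2^k$. Hence $\sum_k2^k\eta_k<\infty$.

Choose subspaces $\F_k$ with $\dim\F_k\le N_k$ and $\dist(x,\F_k)<\eta_k$ for all $x\in M$. Let $\pi$ be given by Theorem~\ref{theoremmain} for $\E_{2N_k}:=\F_k+\F_{k-1}$ ($k\ge1$), the remaining $\E_n$ being zero.

Given $x\in M$, pick $g_k\in\F_k$ with $\|x-g_k\|<\eta_k$. Then $x-g_r=\sum_{k>r}(g_k-g_{k-1})$, where $g_k-g_{k-1}\in\E_{2N_k}$ has norm at most $2\eta_{k-1}$. Therefore, for all $m$ and $r$,
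$$
\|x-S_m^\pi(x)\|\le\eta_r+\|\Id-S_m^\pi\|_{\F_r}(\|x\|+\eta_r)+128\K^2\sum_{k>r}(2^k+2)\eta_{k-1}.
$$
Take the supremum over $x\in M$, and let first $m$ and then $r$ tend to infinity.
\end{proof}

Next, we pass to complemented subspaces. We say that $\Z$ is \emph{complemented in} $\X$ if there are operators $J\colon\Z\to\X$ and $Q\colon\X\to\Z$ with $QJ=\Id$.

\begin{corollary}\label{corollaryAP}
Let $\Z$ be complemented in a Banach space with a quasi-greedy basis. The following hold:
\begin{enumerate}[\upshape (i)]
\item\label{logAP} There is $\C$ such that, given subspaces $\E_n\subset\Z$ with $\dim\E_n\le n$, there are finite rank operators $T_m$ on $\Z$ with
$$
\sup_m\|T_m\|_{\E_n}\le\C\log_2(2n)\quad\text{and}\quad\lim_m\|\Id-T_m\|_{\E_n}=0,\qquad\forall n\in\N.
$$
\item\label{diniAP} The identity of $\Z$ is a uniform limit of finite rank operators on each compact set $M$ with $\sum_nd_n(M)/n<\infty$.
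\item\label{trace} Let $z_j\in\Z$ and $z_j^*\in\Z^*$ satisfy $\sum_j\|z_j^*\|\|z_j\|\log(j+1)<\infty$. If $\sum_jz_j^*(z)z_j=0$ for all $z\in\Z$, then $\sum_jz_j^*(z_j)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For \ref{logAP} and \ref{diniAP}, apply Theorems~\ref{theoremmain} and~\ref{theoremdini} to $J(\E_n)$ and $J(M)$, and set $T_m:=QS_m^\pi J$. Under the hypotheses of \ref{trace}, $\sum_jz_j^*(Tz_j)=0$ for every operator $T$ of rank one, hence for every $T$ of finite rank. Apply this to the operators given by \ref{logAP} for $\E_j:=[z_j]$, and use dominated convergence.
\end{proof}

\begin{remark}
By \ref{trace}, $\Z$ has the approximation property of order $s$ for every $s<1$ (see \cite{R}). That is, the conclusion of \ref{trace} holds whenever $\sum_j(\|z_j^*\|\|z_j\|)^s<\infty$. For arbitrary Banach spaces this is true only for $s\le2/3$, by results of Grothendieck and Davie (see \cite{D} and \cite[Vol.~I, Section 2.d]{LT}). An approximation property with a logarithmic loss was found earlier for $H^\infty$ by Bourgain and Reinov \cite{BR}.
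\end{remark}

The AP itself implies \ref{diniAP} and \ref{trace}. To rule out some spaces with the AP, we will need a version of \ref{logAP} for subspaces of the bidual.

\begin{proposition}\label{propositionbidual}
Let $\X$ have a $\K$-quasi-greedy basis, and let $J\colon\Z\to\X$ and $Q\colon\X\to\Z$ satisfy $QJ=\Id$. Suppose that $\Z$ contains no copy of $\mathtt{c}_0$. Given subspaces $\E_n\subset\Z^{**}$ with $\dim\E_n\le n$, there are compact operators $T_m$ on $\Z$ such that, for every $n$,
$$
\sup_m\|T_m^{**}\|_{\E_n}\le64\K^2\|J\|\|Q\|\log_2(2n)\qquad\text{and}\qquad\lim_m\|\Id-T_m\|_{\E_n\cap\Z}=0.
$$
\end{proposition}

\begin{proof}
Let $\rho$ be given by Lemma~\ref{lemmacontrol} for the spaces $J^{**}(\E_n)$. Set $A_m:=\{i:\rho_i>1/m\}$ and $T_m:=QP_{A_m}J$. The convergence follows from Proposition~\ref{propositionlevel}\ref{levelconv}.

Fix $m$, and write $t:=1/m$ and $A:=A_m$. The set $A$ may be infinite, but $\nu(A)\le2\Gamma/t$. Thus $\sum_{i\in A}Q\xx_i$ is weakly unconditionally Cauchy, and it converges unconditionally by the Bessaga--Pe\l czy\'nski theorem. So $T_m=\sum_{i\in A}J^*\xx_i^*\otimes Q\xx_i$ converges in operator norm, and $T_m$ is compact.

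Let $y\in\E_n$ be such that $u:=J^{**}y$ has norm one, and put $a_i:=u(\xx_i^*)$. Then $T_m^{**}y=\sum_{i\in A}a_iQ\xx_i$. We claim that for each $r\in\N$ there is $x_r$ in the unit ball of $\X$ with
\begin{equation}\label{approximant}
|\xx_i^*(x_r)|\le|a_i|+1/r\quad\forall i\in\N,\qquad|\xx_i^*(x_r)-a_i|\le1/r\quad\forall i\le r.
\end{equation}
To see this, consider two convex subsets of $\mathtt{c}_0$. Let $D_1$ consist of the coefficient sequences of the vectors in the unit ball of $\X$. Let $D_2$ consist of the null sequences $(b_i)$ with $|b_i|\le|a_i|$ for all $i$ and $b_i=a_i$ for $i\le r$. All sufficiently long truncations of $(a_i)$ lie in $D_2$. So, for every $\varphi\in\ell_1$,
$$
\inf_{D_2}\operatorname{Re}\varphi\le\operatorname{Re}\sum_i\varphi_ia_i\le\Big\|\sum_i\varphi_i\xx_i^*\Big\|=\sup_{D_1}\operatorname{Re}\varphi.
$$
By the Hahn--Banach theorem, $\dist(D_1,D_2)=0$, which proves the claim.

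If $r\ge m$ and $i\notin A$, then \eqref{domination} and \eqref{approximant} give $|\xx_i^*(x_r)|\le2n^4t$. By Lemma~\ref{lemmasplit} with $a=t$ and $b=2n^4t$,
$$
\|P_A(x_r)\|\le\Gamma(7+8\log_2n)\le8\Gamma\log_2(2n).
$$
Finally, \eqref{approximant} and unconditional convergence imply that $QP_A(x_r)\to T_m^{**}y$ as $r\to\infty$. The bound follows by homogeneity.
\end{proof}

\section{Complemented subspaces of spaces with a quasi-greedy basis}\label{sectioncomplemented}

In this section, we use the fact that the classical counterexamples to the AP fail it at a polynomial rate, which a logarithm cannot absorb. The next lemma is Szankowski's construction \cite{S}, based on Enflo's averaged traces \cite{E}. Since we need the rate, we include a proof, with the combinatorics arranged in terms of binary words.

\begin{lemma}\label{lemmaszankowski}
Let $1\le p\le\infty$, $p\ne2$, and suppose that $\Y$ contains the spaces $\ell_p^N$ uniformly. There are a subspace $\Z\subset\Y$, subspaces $\Z_2\subset\Z_3\subset\cdots$ with dense union in $\Z$ and $\dim\Z_n<2^{n+1}$, linear functionals $\tau_n$ on the space of operators on $\Z$, and constants $c,\theta>0$ such that, for all $n\ge2$:
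\begin{enumerate}[\upshape (i)]
\item\label{tau1} $\tau_n(\Id)=1$, and $|\tau_n(T)|\le c\|T\|_{\Z_n}$ for every operator $T$;
\item\label{tau2} $|\tau_n(T)|\le c\sum_{j>n}2^{-\theta j}\|T\|_{\Z_j}$ for every compact operator $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r:=\min\{p,2\}$ and $q:=\max\{p,2\}$. For $n\ge1$ and $s\in\{1,2,3\}$, let
$$
W_{n,s}:=\{1\le j\le n-1:j\equiv3n+s\pmod6\}.
$$
The sets $W_{n,s}$ and $W_{n',s'}$ are disjoint if $|n-n'|\le1$ and $(n,s)\ne(n',s')$.

Given $(n,s)$, split a word $v\in\{0,1\}^n$ into its letters $v'$ at the positions in $W_{n,s}$ and its remaining letters $v''$. Consider the following norm on families $(t_v)_{v\in\{0,1\}^n}$, with the usual change for $p=\infty$:
$$
\Big(\sum_{v'}\Big(\sum_{v''}|t_v|^2\Big)^{p/2}\Big)^{1/p}\ \text{ if }p<2,\qquad\Big(\sum_{v''}\Big(\sum_{v'}|t_v|^2\Big)^{p/2}\Big)^{1/p}\ \text{ if }p>2.
$$
By Dvoretzky's theorem, these normed spaces embed uniformly in the spaces $\ell_p^N$. They therefore embed uniformly in every finite codimensional subspace of $\Y$, since a subspace of codimension $d$ in $\ell_p^{N(d+1)}$ contains $N$ disjointly supported unit vectors. By Mazur's method we obtain vectors $e_{v,s}\in\Y$ with two properties. The spaces $\F_{n,s}:=[e_{v,s}:|v|=n]$ form a Schauder decomposition of their closed span, and $\|\sum_{|v|=n}t_ve_{v,s}\|$ is uniformly equivalent to the norm above. Let $e_{v,s}^*$ be the coordinate functionals. For $C\subset\{0,1\}^n$ and $|t_v|\le1$, we have
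\begin{align}
\Big\|\sum_{v\in C}t_ve_{v,s}^*\Big\|&\lesssim|C|^{1-1/r}&&\text{if $v''$ is constant on $C$},\label{functionals}\\
\Big\|\sum_{v\in C}t_ve_{v,s}\Big\|&\lesssim|C|^{1/q}&&\text{if $v'$ is constant on $C$}.\label{vectors}
\end{align}

The space $H_v:=[e_{v,1},e_{v,2},e_{v,3}]$ has the second basis
$$
b_v:=e_{v,1}+e_{v,2}+e_{v,3},\qquad a_{v0}:=e_{v,1}-e_{v,2},\qquad a_{v1}:=e_{v,2}-e_{v,3}.
$$
Let $b_v^*,a_{v0}^*,a_{v1}^*\in[e_{v,1}^*,e_{v,2}^*,e_{v,3}^*]$ be biorthogonal to it. Evaluating on this basis, we check that
\begin{equation}\label{tensor}
b_v^*\otimes b_v-\tfrac12\big(a_{v0}^*\otimes a_{v0}+a_{v1}^*\otimes a_{v1}\big)=\tfrac12\sum_{s\ne s'}e_{v,s}^*\otimes e_{v,s'}.
\end{equation}
For $|w|\ge2$, put $z_w:=a_w+b_w$. Let $\Z_n:=[z_w:2\le|w|\le n]$, and let $\Z$ be the closure of $\bigcup_n\Z_n$. The functionals $a_w^*$ and $b_w^*$ have the same restriction $z_w^*$ to $\Z$, and $(z_w,z_w^*)$ is a bounded biorthogonal system. Define
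$$
\tau_n(T):=2^{-n}\sum_{|w|=n}z_w^*(Tz_w).
$$
Then \ref{tau1} holds. Since $(z_w^*)$ is weak star null, $\tau_n(T)\to0$ if $T$ is compact. So \ref{tau2} will follow by telescoping once we prove that
\begin{equation}\label{step}
|\tau_n(T)-\tau_{n+1}(T)|\lesssim2^{-\theta n}\|T\|_{\Z_{n+1}},\qquad\theta:=\tfrac16\big|\tfrac1p-\tfrac12\big|.
\end{equation}

For $|v|=n\ge2$, let $R_v\colon H_v\to\Z_{n+1}$ be the linear map that sends $b_v,a_{v0},a_{v1}$ to $z_v,z_{v0},z_{v1}$, and let $y_{v,s}:=R_ve_{v,s}$. Then
\begin{equation}\label{ys}
y_{v,s}=e_{v,s}+\alpha_sa_v+\beta_sb_{v0}+\gamma_sb_{v1},
\end{equation}
where $\alpha_s,\beta_s,\gamma_s\in[-1,1]$ depend only on $s$. Applying the bilinear form $(\varphi,h)\mapsto\varphi(TR_vh)$ to \eqref{tensor}, we get
\begin{equation}\label{difference}
\tau_n(T)-\tau_{n+1}(T)=2^{-n-1}\sum_{s\ne s'}\sum_{|v|=n}e_{v,s}^*(Ty_{v,s'}).
\end{equation}

Fix $s\ne s'$. Partition $\{0,1\}^n$ into sets $C$ of cardinality $m:=2^{|W_{n,s}|}\gtrsim2^{n/6}$ by prescribing the letters outside $W_{n,s}$. On each $C$ the last letter is constant, and so are the letters in $W_{n',s''}$ whenever $|n'-n|\le1$ and $(n',s'')\ne(n,s)$. Let $(\varepsilon_v)_{v\in C}$ be signs. By \eqref{ys}, $\sum_{v\in C}\varepsilon_vy_{v,s'}$ is the sum of one vector in $\F_{n,s'}$ and six vectors in the spaces $\F_{n\pm1,s''}$. Each of these has at most $2m$ nonzero coordinates, all of modulus at most one, and \eqref{vectors} applies to it. Averaging over the signs and using \eqref{functionals}, we obtain
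$$
\Big|\sum_{v\in C}e_{v,s}^*(Ty_{v,s'})\Big|=\Big|\operatorname*{Ave}_{\varepsilon}\Big(\sum_{v\in C}\varepsilon_ve_{v,s}^*\Big)\Big(T\sum_{v\in C}\varepsilon_vy_{v,s'}\Big)\Big|\lesssim m^{1-1/r+1/q}\|T\|_{\Z_{n+1}}.
$$
There are $2^n/m$ sets $C$, and $1/r-1/q=6\theta$. Hence \eqref{difference} gives \eqref{step}.
\end{proof}

\begin{theorem}\label{theoremsubspace}
Let $1\le p\le\infty$, $p\ne2$, and suppose that $\Y$ contains the spaces $\ell_p^N$ uniformly. Then $\Y$ has a subspace $\Z$ that is not complemented in any Banach space with a quasi-greedy basis.
\end{theorem}

\begin{proof}
Let $\Z$ be given by Lemma~\ref{lemmaszankowski}, and suppose that it is complemented in such a space. Corollary~\ref{corollaryAP}\ref{logAP}, with $\E_{2^{j+1}}:=\Z_j$, gives finite rank operators $T_m$ with $\|T_m\|_{\Z_j}\le\C(j+2)$ and $\|\Id-T_m\|_{\Z_j}\to0$ for every $j$. Then, for all $n\ge2$,
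$$
1=\lim_m|\tau_n(T_m)|\le c\,\C\sum_{j>n}(j+2)2^{-\theta j}.
$$
This is false for large $n$.
\end{proof}

By the Maurey--Pisier theorem \cite{MP}, the hypothesis of Theorem~\ref{theoremsubspace} holds for some $p\ne2$ unless $\Y$ has type $2-\epsilon$ and cotype $2+\epsilon$ for every $\epsilon>0$.

Our next result combines Proposition~\ref{propositionbidual} with an $\ell_1$-sum as in \cite{J} and a renorming in the spirit of Figiel and Johnson \cite{FJ}.

\begin{theorem}\label{theoremAP}
There is a separable Banach space with the approximation property that is not complemented in any Banach space with a quasi-greedy basis.
\end{theorem}

\begin{proof}
Let $\Z$, $\Z_n$, $\tau_n$, $c$ and $\theta$ be given by Lemma~\ref{lemmaszankowski} for $\Y=\ell_1$. Let $\V:=(\bigoplus_{r\ge2}\Z_r)_{\ell_1}$, with inclusions $I_r\colon\Z_r\to\V$, and let $\Sigma\colon\V\to\Z$ be the map that adds up the coordinates. For $k\in\N$, let $\V_k$ be $\V$ with the equivalent norm
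$$
\|v\|_k:=k^{-1}\|v\|_{\V}+\|\Sigma v\|.
$$
Each $\V_k$ has the AP, and has the Schur property, so it contains no copy of $\mathtt{c}_0$. The space $(\bigoplus_k\V_k)_{\ell_1}$ is separable and has the AP. Suppose that it is complemented in a space with a quasi-greedy basis. Then Proposition~\ref{propositionbidual} applies to every $\V_k$, with a constant independent of $k$.

Fix $k\in\N$ and $n\ge2$. For $z\in\bigcup_j\Z_j$, let $Lz\in\V_k^{**}$ be the weak star limit of $(I_rz)_r$ along a fixed free ultrafilter. As $\|I_rz\|_k\le2\|z\|$, the map $L$ extends to an operator from $\Z$ to $\V_k^{**}$ of norm at most $2$. Since $\Sigma(I_rz-I_nz)=0$ for $z\in\Z_n$ and $r\ge n$, we also have
\begin{equation}\label{close}
\|Lz-I_nz\|_k\le2k^{-1}\|z\|,\qquad\forall z\in\Z_n.
\end{equation}
Apply Proposition~\ref{propositionbidual} to $\E_{2^{j+2}}:=L(\Z_j)+I_n(\Z_n)$, $j\ge n$. We get compact operators $T_m$ on $\V_k$ that converge to the identity on $I_n(\Z_n)$, and such that $T_m^{**}$ has norm at most $\C j$ on $\E_{2^{j+2}}$. Here $\C$ depends on neither $k$ nor $n$.

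The operators $U_m:=\Sigma T_m^{**}L$ on $\Z$ are compact, and $\|U_m\|_{\Z_j}\le2\C j$ for $j\ge n$. For $z\in\Z_n$,
$$
U_mz-z=\Sigma T_m^{**}(Lz-I_nz)+\Sigma(T_mI_nz-I_nz).
$$
So $\limsup_m\|\Id-U_m\|_{\Z_n}\le2\C n/k$ by \eqref{close}. Now Lemma~\ref{lemmaszankowski} yields
$$
1\le\limsup_m\big(|\tau_n(\Id-U_m)|+|\tau_n(U_m)|\big)\le\frac{2c\,\C n}{k}+2c\,\C\sum_{j>n}j2^{-\theta j}.
$$
Letting first $k$ and then $n$ tend to infinity, we reach a contradiction.
\end{proof}

\section{Almost semi-greedy bases}\label{sectionasg}

In this section, we show that the obstruction disappears when almost greediness is slightly relaxed. We use the construction of \cite{DKK} (see also \cite{AADK}), starting from a Markushevich basis. We also use the following consequence of \cite[Proposition 4.2]{BL}: a basis is almost semi-greedy provided that there is $\C$ such that
\begin{equation}\label{squeeze}
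\min_{i\in A}|\xx_i^*(x)|\,\nu(B)\le\C\|x\|,\qquad\forall x\in\X,\ \forall A,B\text{ with }0<|B|\le|A|<\infty.
\end{equation}
Indeed, \eqref{squeeze} implies both truncation quasi-greediness and superdemocracy.

\begin{theorem}\label{theoremexistence}
Suppose that $\X$ contains a complemented copy of $\ell_p$, $1\le p<\infty$, and let $\psi\colon\N\to[1,\infty)$ be nondecreasing and unbounded. Then $\X$ has an almost semi-greedy basis such that, for some $\C$,
\begin{equation}\label{lebesgue}
\|x-P_A(x)\|\le\C\psi(m)\sigma_m(x),\qquad\forall x\in\X,\ \forall m\in\N,\ \forall A\in\G(x,m).
\end{equation}
\end{theorem}

\begin{proof}
Let $(z_k)$ be a basis of $\X$, with dual basis $(z_k^*)$ and $\|z_k\|=1$ \cite{OP}. Partition $\N$ into sets $D_k$ of cardinality $N_k$, where $N_1\ge2$, $N_{k+1}\ge2N_k$ and $\psi(N_k)\ge k$. Let $\Y$ be the subspace of $\ell_p$ formed by the sequences with sum zero on each $D_k$. It is complemented and infinite dimensional, so it is isomorphic to $\ell_p$. Thus $\X$ is isomorphic to $\X\oplus_1\Y$. On this space define, for $i\in D_k$,
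$$
\xx_i:=\big(N_k^{1/p-1}z_k,\ e_i-N_k^{-1}\1_{D_k}\big),\qquad\xx_i^*(z,u):=N_k^{-1/p}z_k^*(z)+u_i.
$$
This is a bounded biorthogonal system. Summing over $i\in D_k$ shows that it is fundamental and total. For finitely supported $(a_i)$,
\begin{equation}\label{upper}
\Big\|\sum_ia_i\xx_i\Big\|\le2\|(a_i)\|_p+\sum_kN_k^{1/p-1}\sum_{i\in D_k}|a_i|.
\end{equation}
By \eqref{upper} and the geometric growth of $(N_k)$, we have $\nu(A)\lesssim|A|^{1/p}$ for finite $A$. The same growth gives
$$
t\,|\{i:|\xx_i^*(x)|\ge t\}|^{1/p}\lesssim\|x\|,\qquad\forall t>0.
$$
Hence \eqref{squeeze} holds.

Let $|A|\le m$ and $\lambda_k:=|A\cap D_k|/N_k\le\min\{1,m/N_k\}$. At most $\psi(m)$ of the $N_k$ are smaller than or equal to $m$, so $\sum_k\lambda_k^\alpha\lesssim\psi(m)$ for each fixed $\alpha>0$. For $x=(z,u)$, \eqref{upper} and H\"older's inequality give
$$
\|P_A(x)\|\lesssim\|u\|_p+\|z\|\Big(1+\sum_k\lambda_k\Big)+\sum_k\lambda_k^{1-1/p}\|u\1_{A\cap D_k}\|_p\lesssim\psi(m)\|x\|.
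$$
When $p=1$, the last sum is simply bounded by $\|u\|_1$.

Finally, let $A\in\G(x,m)$, and let $y$ be supported in a set $B$ with $|B|=m$. Then
$$
x-P_A(x)=(\Id-P_A-P_{B\setminus A})(x-y)+P_{B\setminus A}(x).
$$
The first term has norm $\lesssim\psi(m)\|x-y\|$. If $A\ne B$, the second has norm at most $\min_{i\in A\setminus B}|\xx_i^*(x-y)|\,\nu(B\setminus A)$, which is $\lesssim\|x-y\|$ by \eqref{squeeze}. This proves \eqref{lebesgue}.
\end{proof}

\begin{corollary}\label{corollarycontrast}
Let $1<p<\infty$, $p\ne2$. There is a subspace $\Z$ of $\ell_p$ with the following properties:
\begin{enumerate}[\upshape (i)]
\item For every nondecreasing unbounded $\psi\ge1$, $\Z$ has an almost semi-greedy basis satisfying \eqref{lebesgue}.
\item $\Z$ has no quasi-greedy basis. Moreover, it has no weak weight-semi-greedy basis in the sense of \cite{BL}, for any weight.
\end{enumerate}
\end{corollary}

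\begin{proof}
Take $\Z$ from Theorem~\ref{theoremsubspace}. Like every infinite dimensional subspace of $\ell_p$, it contains a complemented copy of $\ell_p$, so (i) follows from Theorem~\ref{theoremexistence}.

Since $\Z$ is reflexive, every dual basis is $1$-norming. By \cite[Theorems 3.22 and 3.23]{BL}, a weak $\w$-semi-greedy basis with a norming dual basis and $\w\notin\ell_1$ is $\w$-almost greedy, hence quasi-greedy. If $\w\in\ell_1$, it is equivalent to the canonical basis of $\mathtt{c}_0$ \cite[Remark 3.19]{BL}. Both cases are impossible in $\Z$.
\end{proof}

\section{Examples}\label{sectionexamples}

The purpose of this section is to measure the accuracy of the results of Section~\ref{sectionmain}. We use a variant of the norm with which Konyagin and Temlyakov \cite{KT} built a conditional quasi-greedy basis.

Let $\Omega$ be a countably infinite set, and write $\langle f,x\rangle:=\sum_{\omega\in\Omega}f(\omega)x(\omega)$. A \emph{layer of order $j\ge0$} is a function on $\Omega$ that is supported on at most $4^j$ points and bounded by $2^{-j}$. A \emph{stack} is a finite sum $f=\sum_jf_j$ in which $f_j$ is a layer of order $j$, the decomposition being part of the data. Its \emph{truncations} are the stacks $f^{[k]}:=\sum_{j\le k}f_j$. If $4^k\le m<4^{k+1}$, then
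\begin{equation}\label{stack}
\|f^{[k]}\|_1\le2m^{1/2}\qquad\text{and}\qquad\|f-f^{[k]}\|_\infty\le2m^{-1/2}.
\end{equation}
Given a family $\W$ of stacks, define
$$
\|x\|_\diamond:=\sup_{0<|B|<\infty}|B|^{-1/2}\sum_{\omega\in B}|x(\omega)|,\qquad\|x\|:=\max\Big\{\|x\|_\diamond,\ \sup_{f\in\W,\,k\ge0}|\langle f^{[k]},x\rangle|\Big\}.
$$
By \eqref{stack}, $\|f\|_\diamond\le4$ for every stack $f$. Let $\X_\W$ be the closure of $\mathtt{c}_{00}(\Omega)$ in the Banach space of functions with finite norm.

\begin{lemma}\label{lemmastack}
The unit vectors $(e_\omega)_{\omega\in\Omega}$ form a $5$-quasi-greedy, almost greedy basis of $\X_\W$.
\end{lemma}

\begin{proof}
Since $\|f\|_\diamond\le4$ for stacks, we have $|A|^{1/2}\le\|\1_A\|\le4|A|^{1/2}$ for finite $A$. So the unit vectors form a democratic basis.

Let $\|x\|\le1$, $A\in\G(x,m)$ and $4^k\le m<4^{k+1}$. Then $\|P_A(x)\|_\diamond\le1$ and $\|P_A(x)\|_1\le m^{1/2}$. As $A$ is greedy, $\|x-P_A(x)\|_\infty\le m^{-1/2}$. If $g$ is a truncation of a member of $\W$, so is $g^{[k]}$. Thus \eqref{stack} gives
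$$
|\langle g,P_A(x)\rangle|\le|\langle g^{[k]},x\rangle|+|\langle g^{[k]},x-P_A(x)\rangle|+|\langle g-g^{[k]},P_A(x)\rangle|\le1+2+2.\qedhere
$$
\end{proof}

\begin{example}\label{examplesharp}
There is an almost greedy basis of a Banach space $\X$ with the following properties:
\begin{enumerate}[\upshape (i)]
\item\label{sharplog} For every $n$ there is a subspace $\E\subset\X$ with $\dim\E\le n$ such that, for every permutation $\pi$,
$$
\sup_m\|S_m^\pi\|_\E\ge(\log_2n-14)/32.
$$
\item\label{sharpdini} For every nonincreasing null sequence $(\delta_n)$ with $\sum_n\delta_n/n=\infty$, there is a compact set $M\subset\X$ with $d_n(M)\le\delta_n$ for all $n$ such that, for every permutation $\pi$,
$$
\sup_m\ \sup_{x\in M}\|S_m^\pi(x)\|=\infty.
$$
\end{enumerate}
\end{example}

\begin{proof}
For each nonempty finite interval $I\subset\N$, let $\Omega_I:=\prod_{i\in I}\{1,\dots,4^i\}$, and let $\Omega$ be the disjoint union of these sets. For $i\in I$, an \emph{$i$-cell} of $\Omega_I$ is a set $S$ obtained by fixing the $i$-th coordinate. Its cardinality $4^{-i}|\Omega_I|$ is a power of $4$. Put $\phi_S:=|S|^{-1/2}\1_S$. An \emph{$i$-atom} is a function $f$ with $\sum_\omega f(\omega)=0$ and $|f|\le\phi_S$ for some $i$-cell $S$.

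Let $\W$ consist of all the sums $\sum_{i\in I}f_i$, where $I$ is arbitrary and $f_i$ is an $i$-atom on $\Omega_I$. These sums are stacks. Since zero is an atom, $\W$ is closed under truncation. Let $\X:=\X_\W$.

Fix $I$ and numbers $0\le c_i\le c$ for $i\in I$. Consider the vectors
\begin{equation}\label{test}
x=\sum_{i\in I}c_i\phi_{S_i},\qquad S_i\text{ an $i$-cell of }\Omega_I.
\end{equation}
Each of them is $c$ times a stack, so $\|x\|_\diamond\le4c$. An $i$-atom annihilates $\phi_S$ for every $i$-cell $S$. If $i\ne j$, an $i$-cell $S$ and a $j$-cell $S'$ of $\Omega_I$ meet in $4^{-i-j}|\Omega_I|$ points, and hence
\begin{equation}\label{cross}
\langle\phi_S,\phi_{S'}\rangle=2^{-i-j}.
\end{equation}
It follows that $|\langle f,x\rangle|\le c$ for all $f\in\W$. Thus $\|x\|\le4c$.

We claim that for every ordering $\pi$ of $\Omega$ there are $m$ and a vector $x$ as in \eqref{test} such that
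\begin{equation}\label{lower}
\|S_m^\pi(x)\|\ge\frac14\Big(\sum_{i\in I}c_i-5c\Big).
\end{equation}
Choose $m$ so that the set $A$ of the first $m$ points contains exactly half of $\Omega_I$. Give $\Omega_I$ the uniform probability, and let $g_i$ be the conditional expectation of $\1_A-\frac12$ given the $i$-th coordinate. The coordinates are independent, so Bessel's inequality gives $\sum_{i\in I}\|g_i\|_{L_2}^2\le\frac14$. Let $S_i$ be an $i$-cell on which $|g_i|$ is smallest, and let $p_i:=|A\cap S_i|/|S_i|$. Then $\sum_{i\in I}(p_i-\frac12)^2\le\frac14$.

The function $f_i:=(\1_A-p_i)\phi_{S_i}$ is an $i$-atom, and
$$
\langle f_i,\1_A\phi_{S_i}\rangle=p_i(1-p_i)=\tfrac14-(p_i-\tfrac12)^2.
$$
For these cells, \eqref{cross} yields
$$
\|P_A(x)\|\ge\Big\langle\sum_{i\in I}f_i,P_A(x)\Big\rangle\ge\sum_{i\in I}c_i\big(\tfrac14-(p_i-\tfrac12)^2\big)-c,
$$
and \eqref{lower} follows.

To prove \ref{sharplog}, we may assume that $n\ge16$. Let $l:=\lfloor\log_4n\rfloor-1$, $I:=\{1,\dots,l\}$ and $c_i=c=1$. The indicators of the cells of $\Omega_I$ span a space $\E$ of dimension less than $4^{l+1}\le n$. By \eqref{lower}, $\sup_m\|S_m^\pi\|_\E\ge(l-5)/16$, as required.

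To prove \ref{sharpdini}, let $c_i:=\delta_{4^{i+1}}/4$. By condensation, $\sum_ic_i=\infty$. Partition $\N$ into consecutive finite intervals $I_r$ with $\sum_{i\in I_r}c_i\ge r$. Let $M$ consist of zero and the vectors \eqref{test} for $I=I_r$, $r\in\N$. Each $r$ contributes finitely many vectors, and their norms tend to zero with $r$, so $M$ is compact. By \eqref{lower}, the partial sums are unbounded on $M$ in every order.

For $i\in I_r$, let $\F_i$ be the span of the indicators of the $i$-cells of $\Omega_{I_r}$, so that $\dim\F_i=4^i$. Given $n$, let $j\ge0$ be the least integer with $n<4^{j+2}$. The space $\F_1+\dots+\F_j$, which is zero if $j=0$, has dimension at most $n$. Deleting the terms with $i\le j$ in \eqref{test} shows that every $x\in M$ is within $4c_{j+1}=\delta_{4^{j+2}}\le\delta_n$ of this space.
\end{proof}

Combining Theorem~\ref{theoremdini} with Example~\ref{examplesharp}\ref{sharpdini}, we obtain an exact criterion.

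\begin{corollary}\label{corollarydini}
For a nonincreasing null sequence $(\delta_n)$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\sum_n\delta_n/n<\infty$.
\item Given a quasi-greedy basis of a Banach space and a compact set $M$ with $d_n(M)\le\delta_n$ for all $n$, the basis can be rearranged so that the expansions converge uniformly on $M$.
\item The same holds for almost greedy bases.
\end{enumerate}
\end{corollary}

Corollary~\ref{corollaryAP}\ref{diniAP} allows arbitrary finite rank operators, and it applies when $d_n(M)=O((\log n)^{-1}(\log\log n)^{-2})$. Our last example shows that this rate is correct up to iterated logarithms. The proof uses averaged traces and a random choice, as in \cite{E,D}.

\begin{example}\label{examplerate}
There are a space with an almost greedy basis and a compact subset $M$ of it, with $d_n(M)=O((\log n)^{-1}(\log\log n)^2)$, on which the identity is not a uniform limit of finite rank operators.
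\end{example}

\begin{proof}
For $n\ge n_0$, where $n_0$ is large, let $L_n:=2^n$, $N_n:=16^{L_n}$ and $R_n:=N_{n+1}^8$. Let $\Omega$ be the union of disjoint sets $\Omega_n$ with $|\Omega_n|=N_n$.

Choose uniformly at random pairwise disjoint sets $S_j\subset\Omega_n$ and $S_j'\subset\Omega_{n+1}$ of cardinality $4^j/2$, for $L_n<j\le2L_n$. Let $\varepsilon$ be an independent, uniformly random sign function on $\Omega_n\cup\Omega_{n+1}$. Define the stacks
$$
y:=\varepsilon\sum_j2^{-j}(\1_{S_j}+\1_{S_j'}),\qquad f:=\varepsilon\sum_j2^{-j}(\1_{S_j}-\1_{S_j'}).
$$
Then $\langle f^{[k]},y\rangle=0$ for all $k$. The mean of $f(\omega)y(\omega')$ is zero if $\omega\ne\omega'$. For $\omega=\omega'$, it equals $L_n/(2N_n)$ on $\Omega_n$ and $-L_n/(2N_{n+1})$ on $\Omega_{n+1}$.

Take copies $(y_{n,r},f_{n,r})$, $1\le r\le R_n$, of this pair, independent over all $n$ and $r$. With positive probability, both of the following hold:
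\begin{enumerate}[\upshape (a)]
\item For all $n$ and all $\omega,\omega'\in\Omega_n\cup\Omega_{n+1}$, the average $R_n^{-1}\sum_rf_{n,r}(\omega)y_{n,r}(\omega')$ is within $N_{n+1}^{-2}$ of its mean.
\item $|\langle f_{n',r'}^{[k]},y_{n,r}\rangle|\le1$ for all $n,n',r,r'$ and $k$.
\end{enumerate}
Indeed, by Chebyshev's inequality, (a) fails for a given $n$ with probability at most $4N_{n+1}^{-2}$. In (b), we need only consider $|n-n'|\le1$ and $(n,r)\ne(n',r')$. Conditionally on everything but the signs of $y_{n,r}$, the pairing is a Rademacher sum of variance at most $L_n4^{-L_n}$. By Hoeffding's inequality, its modulus exceeds one with probability at most $2\exp(-4^{L_n}/(2L_n))$. For a given $n$ there are $\exp(O(L_n))$ such pairings. Hence the total probability of failure is less than one if $n_0$ is large.

Fix such an outcome, and let $\W:=\{f_{n,r}\}$. In $\X_\W$ we have $\|e_\omega\|=1$ and, by (b), $\|y_{n,r}\|\le4$. Let $\Z_n:=[e_\omega:\omega\in\Omega_k,\ k\le n]$, and for an operator $U$ put
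$$
\tau_n(U):=N_n^{-1}\sum_{\omega\in\Omega_n}(Ue_\omega)(\omega).
$$
The average $R_n^{-1}\sum_r\langle f_{n,r},Uy_{n,r}\rangle$ has modulus at most $4\|U\|_{\Z_{n+1}}$. By (a), it differs from $\frac12L_n(\tau_n(U)-\tau_{n+1}(U))$ by at most $4\|U\|_{\Z_{n+1}}$. Therefore
$$
|\tau_n(U)-\tau_{n+1}(U)|\le16\cdot2^{-n}\|U\|_{\Z_{n+1}}.
$$

Let $M$ be the union over $k\ge n_0$ of the closed balls of radius $k^22^{-k}$ in $\Z_k$. It is compact, and its widths are as stated because $\log\dim\Z_k\approx2^k$. Suppose that $T$ has finite rank and that $U:=\Id-T$ has norm at most $\epsilon$ at every point of $M$. Then $\|U\|_{\Z_k}\le\epsilon2^kk^{-2}$ for all $k$. Also $\tau_n(U)\to1$, since the coordinate functionals are weak star null. Telescoping gives
$$
1\le\epsilon2^{n_0}+32\epsilon\sum_{k>n_0}k^{-2},
$$
so $\epsilon$ cannot be arbitrarily small.
\end{proof}

\section{Open Questions}

Among separable spaces, the BAP is sufficient for being complemented in a space with a quasi-greedy basis, and the AP is not. Corollary~\ref{corollaryAP} and Proposition~\ref{propositionbidual} give necessary conditions. We do not know whether conditions of this kind are sufficient.

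\begin{question}
Is there an intrinsic description of the spaces that are complemented in a Banach space with a quasi-greedy basis?
\end{question}

The subspace in Corollary~\ref{corollarycontrast} fails the AP. This leaves room for an intermediate form of the existence theorem of \cite{DKK}.

\begin{question}
If $\X$ has the BAP and contains a complemented copy of $\ell_2$, must it have a quasi-greedy basis?
\end{question}

Finally, Lemma~\ref{lemmaweak} uses greedy sets of all sizes, so our argument does not cover the greedy algorithm with gaps of Oikhberg \cite{O}.

\begin{question}
Is every separable Banach space complemented in a space with a basis whose greedy sums converge, for every vector, along a fixed sequence of cardinalities?
\end{question}

\end{document}
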